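\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
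\newcommand{\by}{\mathbf{y}}

\title{An efficient finite-sample confidence bound\\for adaptively sampled means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaffke's statistic is a p-value for independent e-values, and its inversion
gives a distribution-free confidence bound for a bounded mean that matches the
Wald bound to first order. Both facts were proved for a sample size fixed in
advance. We determine the data-dependent sampling rules under which the
statistic remains a p-value. They are exactly the increasing rules, for which
raising an observation never removes a unit from the sample. No correction is
needed, and the rule need not be known. The class contains two-armed Thompson
sampling, horizon-tuned UCB, successive halving, and the observation of a
branching process for a fixed number of generations. After any of these,
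Gaffke's lower bound for a nonnegative mean has finite-sample coverage, and so
do the Clopper--Pearson lower limit and the sign-test lower bound for a
quantile. For bounded data, the bound keeps the Gaussian constant at the
realized sample size. As a consequence, the ordinary Wald lower bound is
asymptotically valid even when the studentized mean is not asymptotically
normal. The restriction to one side is unavoidable: an upper bound valid for the
same rules must pay an iterated-logarithm factor. We also extend Feige's
inequality to increasing rules.
\end{abstract}

\section{Introduction}

Inference from a sample whose size was chosen by looking at the data is one of
the oldest problems of sequential analysis. Let $Y_1,Y_2,\ldots$ be iid and
nonnegative with mean $\mu$, and suppose that an experiment reveals
$Y_1,\ldots,Y_N$, where $N$ depends on the observations. We seek a lower
confidence bound $L$, computed from the revealed values, such that
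\[
\Pp\{L>\mu\}\le\alpha .
\]
In a bandit experiment or a response-adaptive trial, $N$ is the number of times
that one arm is used, and $L$ certifies that the arm is good.

Each of the available methods gives something up. Exact calculations such as
those of \citet{WSLP90} require a parametric model and a fully specified design.
The normal approximation holds when $N$ is asymptotically deterministic
\citep{LaiWei82}, as it is for UCB \citep{KZ24}, but it can fail for standard
algorithms \citep{ZJM20}. Debiasing and reweighting restore normality, with
asymptotic guarantees \citep{DMST18,HHZWA21}. Confidence sequences are valid in
finite samples under every rule \citep{HRMS21,WSR24,OJ24}, but the law of the
iterated logarithm keeps them from having the Wald width.

This leaves a basic question. \emph{Is there a bound that is valid in finite
samples, is distribution-free, needs no description of the sampling rule, and
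has the Wald constant, over a class of rules broad enough to include common
adaptive experiments?} A candidate class comes from the study of bias. Following
\citet{SW68} and \citet{NTTZ18}, \citet{SRR19} showed that the sample mean is
negatively biased whenever $N$ is a nondecreasing function of the observations,
which they call optimistic sampling. The sign of a bias does not control a tail
probability, however. The question is not a named conjecture, but to our
knowledge it has been open for this class even for binary data.

We answer it with the statistic $K_n$ of \citet{Gaffke05}, which adjoins a zero
to the sample and computes a tail probability of a Dirichlet average.
\citet{VT26} proved that $K_n$ is a p-value for independent nonnegative
variables with means at most one. \citet{MRSWW26} then studied it as a rule for
merging independent e-values. They showed that the associated confidence
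interval, considered earlier by \citet{LMT20}, is first-order efficient, and
they used a reduction to two-point laws to analyze modifications of $K_n$. We
take from that paper the e-value formulation, the two-point strategy and the
efficiency theorem. Gaussian efficiency for bounded means has also been obtained
by betting \citep{MTR26}.

Our main result is a characterization. Gaffke's statistic, evaluated on
whatever sample was collected, is a p-value under every independent null if and
only if the sampling rule is increasing. The result covers stopping times, rules
that choose which units to inspect, and observations that are not identically
distributed. Inverting it answers the question above for lower bounds. The
resulting bound is never smaller than a one-sided mixture betting bound at the
final sample size, and for bounded data it has the same first-order expansion
as the Wald bound.

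We also show where the result ends. An upper bound that is valid under all
increasing rules must have the iterated-logarithm width. Thus increasing
adaptivity costs nothing on one side and as much as arbitrary adaptivity on the
other.

The proof adapts the method of \citet{VT26}, who insert two-point variables one
at a time into a chain of outcomes. Their insertion is an inequality, and it
requires the variables to be sorted by their lower support points. A sampling
rule dictates its own order, and different outcomes stop at different times. We
attach two extra exponential coefficients to each outcome in the chain, which
makes insertion an identity valid in any order. We then remove stopped outcomes
from the bottom of the chain while continuing to insert above them. Jensen's
inequality shows that this can only reduce the bound on the rejection
probability.

Section~\ref{sec:setup} defines the statistic and the sampling rules, and
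Section~\ref{sec:validity} states the characterization.
Section~\ref{sec:bounds} derives confidence bounds and verifies the hypothesis
for several designs. Section~\ref{sec:asymptotics} treats efficiency and upper
bounds, and Section~\ref{sec:discussion} lists what remains open. The longer
proofs are in the appendix.

\section{Gaffke's statistic and sampling rules}\label{sec:setup}

\subsection{The Gaffke p-value}

Let $(D_0,\ldots,D_n)\sim\Dir(1,\ldots,1)$, and let $E_0,E_1,\ldots$ be
independent unit exponential variables. For $\bx\in[0,\infty)^n$, Gaffke's
statistic is
\begin{equation}\label{eq:K}
K_n(\bx)=\Pp\Big\{\sum_{i=1}^n x_iD_i\le1\Big\}
=\Pp\Big\{\sum_{i=1}^n(x_i-1)E_i\le E_0\Big\},
\end{equation}
with $K_0=1$. The second form shows that $K_n$ is symmetric and nonincreasing,
and that a coordinate equal to one can be deleted. For a finite index set $A$ we
write $K(\bx_A)$ for $K_{|A|}((x_i)_{i\in A})$. If $A$ is infinite, we put
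$K(\bx_A)=1$.

\begin{theorem}[\citealp{VT26}]\label{thm:VT}
Let $X_1,\ldots,X_n$ be independent and nonnegative with $\E X_i\le1$. Then
$\Pp\{K_n(X_1,\ldots,X_n)\le\alpha\}\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

For comparisons with betting we use the deterministic inequality
\begin{equation}\label{eq:bet}
K_n(\bx)\,\prod_{i=1}^n(1-\lambda+\lambda x_i)\le1,\qquad 0\le\lambda\le1,
\end{equation}
which is due to \citet{Gaffke05} and was refined by
\citet[Section~2.3]{MRSWW26}.

\subsection{Increasing sampling rules}

The units are indexed by $I=[n]=\{1,\ldots,n\}$ or by $I=\{1,2,\ldots\}$. Unit
$i$ carries a \emph{signal} $\xi_i$, which the experimenter sees if the unit is
sampled. Signals take values in a set $\calX$ that is a product of $d$ closed
subsets of $\R$, ordered coordinatewise. The test is applied to \emph{scores}
$X_i=\psi_i(\xi_i)$. Separating signals from scores lets one rule be used for
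every candidate value of a parameter.

\begin{definition}[Null model]\label{def:null}
The signals and scores form a null model if all coordinates of all signals are
independent, each $\psi_i:\calX\to[0,\infty)$ is Borel and nondecreasing, and
$\E X_i\le1$ for every $i$.
\end{definition}

The basic case is $d=1$ and $X_i=\xi_i$, in which a null model is simply a
family of independent e-values.

\begin{definition}[Sampling rules]\label{def:rule}
A sampling rule assigns to each $u\in\calX^I$ a set $S(u)\subseteq I$, in such a
way that each $\{u:i\in S(u)\}$ is Borel and
\begin{equation}\label{eq:rule}
S(u')=S(u)\quad\text{whenever }u_i'=u_i\text{ for all }i\in S(u).
\end{equation}
It is \emph{increasing} if $u\le u'$ implies $S(u)\subseteq S(u')$.
\end{definition}

Condition \eqref{eq:rule} says that the sample does not depend on signals that
were never seen. A stopping time $N$ gives the rule $S=\{1,\ldots,N\}$, which is
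increasing exactly when $N$ is a nondecreasing function of the signals. We then
call $N$ an \emph{increasing stopping time}. It may depend on the whole history,
and not only on the running mean. An increasing rule that is not a stopping time
arises when one starts from some vertices of a graph and samples the neighbors
of every sampled vertex whose signal exceeds a threshold.

Most designs involve other randomness as well.

\begin{definition}[Stochastically increasing sample size]\label{def:stoch}
Let $W$ be independent of the signals, and let $N=N(\xi,W)$ be jointly
measurable and a stopping time for each value of $W$. We call $N$
\emph{stochastically increasing} if, for every $n\ge0$,
\[
s_n(u_1,\ldots,u_n)=\Pp\{N(u,W)>n\}
\]
is nondecreasing in $u_1,\ldots,u_n$.
\end{definition}

This holds in particular if $N(\cdot,W)$ is increasing for each $W$. In a bandit
experiment, $W$ contains the rewards of the other arms and the random numbers
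used by the algorithm.

\section{The Gaffke p-value under adaptive sampling}\label{sec:validity}

\subsection{A characterization of the valid rules}

We write $S=S(\xi)$ for the realized sample.

\begin{theorem}\label{thm:main}
For every null model and every increasing sampling rule,
\[
\Pp\{K(\mathbf X_S)\le\alpha\}\le\alpha,\qquad 0\le\alpha\le1 .
\]
\end{theorem}

\noindent We prove this in Appendix~\ref{app:main}. The proof does not use
Theorem~\ref{thm:VT}, which is the case $S=[n]$.

If the only adaptive option is to abandon the experiment without rejecting,
validity is immediate from Theorem~\ref{thm:VT}. In Theorem~\ref{thm:main} the
test is carried out at whichever sample is reached, so a rejection can occur at
many different sample sizes. Nevertheless, no multiplicity correction is needed.
No other rule has this property, at any level.

\begin{theorem}\label{thm:converse}
Let $I$ be finite and $\calX=\R^d$. If a sampling rule is not increasing, then
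for every $\alpha\in(0,1)$ there is a null model under which
\[
\Pp\{K(\mathbf X_S)\le\alpha\}\ge\alpha+(1-\alpha)\bigl(1-\sqrt{1-\alpha}\bigr)>\alpha .
\]
\end{theorem}

\noindent Appendix~\ref{app:converse} constructs this null model.

For stopping times, monotonicity in distribution is enough.

\begin{corollary}\label{cor:stoch}
In a null model, let $N$ be stochastically increasing. Then
$\Pp\{K(\mathbf X_{[N]})\le\alpha\}\le\alpha$ for all $\alpha\in[0,1]$.
\end{corollary}

\begin{proof}
Take an independent uniform variable $U$ and put
$N^*=\inf\{n\ge0:s_n(\xi_1,\ldots,\xi_n)<U\}$. Along each sequence of signals,
$s_n$ is nonincreasing in $n$. Hence $\Pp\{N^*>n\mid\xi\}=s_n$, and $(\xi,N^*)$
has the same law as $(\xi,N)$. For each value of $U$, the variable $N^*$ is an
increasing stopping time. Apply Theorem~\ref{thm:main} conditionally on $U$.
\end{proof}

\subsection{The Gaussian analogue}

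The role of monotonicity is easy to see for normal data with known variance. Let
$\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop:gauss}
Let $Y_1,Y_2,\ldots$ be iid standard normal, put $Z_n=n^{-1/2}\sum_{i\le n}Y_i$,
and let $N\ge1$ be a bounded increasing stopping time. Then
$\Pp\{Z_N>z\}\le1-\Phi(z)$ for every real $z$.
\end{proposition}

\begin{proof}
Put $\alpha=1-\Phi(z)$ and fix $n\ge1$. Condition on the residuals of
$Y_1,\ldots,Y_n$ about their mean, which are independent of $(Z_n,Z_{n+1})$. The
event $\{N\le n\}$ then says that $Z_n$ lies in a lower half-line. If its
conditional probability is $q$, it meets $\{Z_n>z\}$ with probability
$(q+\alpha-1)_+$. This is the least possible value for an event of probability
$\alpha$, so
\[
\Pp\{N\le n,\ Z_n>z\}\le\Pp\{N\le n,\ Z_{n+1}>z\}.
\]
Therefore $\Pp\{Z_{\max(N,n)}>z\}$ is nondecreasing in $n$. It equals $\alpha$
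for large $n$.
\end{proof}

This argument needs an exact pivot and independent residuals, and neither is
available in the distribution-free model. In the proof of
Theorem~\ref{thm:main}, a random chain of outcomes takes the place of the
residuals.

\subsection{Feige's inequality at increasing rules}

\citet{Feige06} conjectured that independent nonnegative variables with means at
most one satisfy $\Pp\{X_1+\cdots+X_n<n+1\}\ge1/e$. \citet{FHWYZZ26} and
\citet{NW26} deduced this from Theorem~\ref{thm:VT}. Their geometric step
applies to each sample size separately, so it now gives more.

\begin{corollary}\label{cor:feige}
For every null model and every increasing rule with $S$ almost surely finite,
\[
\Pp\Big\{\sum_{i\in S}X_i<|S|+1\Big\}\ge\frac1e .
\]
\end{corollary}

\begin{proof}
By the theorem of \citet{Grunbaum60}, a closed half-space containing the
centroid of an $n$-dimensional convex body contains a fraction at least
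$(n/(n+1))^n\ge1/e$ of its volume. If $\sum_{i\le n}x_i\ge n+1$, then $n\ge1$
and the half-space $\{\sum_ix_iD_i\ge1\}$ contains the centroid of the simplex.
Its boundary has probability zero, so $K_n(\bx)\le1-1/e$. Apply
Theorem~\ref{thm:main} with $\alpha=1-1/e$.
\end{proof}

For general stopping times the probability can be zero. Take $X_i$ uniform on
$\{0,2\}$, and stop when the partial sum first exceeds its mean.

\section{Confidence bounds for an adaptively sampled mean}\label{sec:bounds}

\subsection{One-sided inversion}

Fix $\alpha\in(0,1)$. For $\by\in[0,\infty)^n$, Gaffke's lower bound is
\begin{equation}\label{eq:L}
L_\alpha(\by)=\inf\Big\{t:\Pp\Big(\sum_{i=1}^ny_iD_i\le t\Big)\ge\alpha\Big\},
\end{equation}
which is zero for an empty sample. For a probability measure $\rho$ on $[0,1]$,
the one-sided mixture betting bound is
\[
L^\rho_\alpha(\by)=\sup\Big\{\theta>0:
\int\prod_{i=1}^n\Big(1-\lambda+\frac{\lambda y_i}{\theta}\Big)\rho(\dd\lambda)
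\ge\frac1\alpha\Big\},\qquad\sup\varnothing=0 .
\]
By Ville's inequality, $L^\rho_\alpha$ is valid at every stopping time.

\begin{theorem}\label{thm:bound}
Let $Y_1,Y_2,\ldots$ be independent and nonnegative with a common finite mean
$\mu$, and let $N$ be finite and stochastically increasing in these variables.
Then
\[
\Pp\{L_\alpha(Y_1,\ldots,Y_N)>\mu\}\le\alpha .
\]
Moreover, $L_\alpha(\by)\ge L^\rho_\alpha(\by)$ for every $\by$ and every $\rho$.
\end{theorem}

\begin{proof}
If $\mu=0$, the bound is zero almost surely. Otherwise, $L_\alpha(\by)>\mu$
implies $K_n(\by/\mu)<\alpha$, and Corollary~\ref{cor:stoch} applies to the
scores $Y_i/\mu$.

Suppose that $\theta$ belongs to the set defining $L^\rho_\alpha(\by)$. Then
$\by\ne\mathbf 0$, and \eqref{eq:bet} gives $K_n(\by/\theta)\le\alpha$. The
distribution function of $\sum_iy_iD_i$ is strictly increasing on
$[0,\max_iy_i]$, so it is below $\alpha$ to the left of $\theta$. Hence
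$L_\alpha(\by)\ge\theta$.
\end{proof}

For data in $[0,1]$, reflection shows that the upper bound
$1-L_\alpha(\one-\by)$ is valid when $N$ is stochastically \emph{decreasing}.
This covers, for example, a trial that stops earlier when toxicity is higher.

Two classical procedures are special cases.

\begin{corollary}\label{cor:classical}
Let $Y_1,Y_2,\ldots$ be iid, and let $N$ be finite and stochastically
increasing.
\begin{enumerate}[label=(\roman*)]
\item If the $Y_i$ are Bernoulli, the lower limit of \citet{CP34}, computed as
if $N$ had been fixed, has coverage at least $1-\alpha$.
\item Let the $Y_i$ be real, and let $q=\inf\{t:\Pp(Y_1\le t)\ge\tau\}$ for some
$\tau\in(0,1)$. Let $r_n$ be the least integer $r$ with
$\Pp\{\Bin(n,1-\tau)\ge r\}\le\alpha$. Then the $r_N$-th largest observation,
taken as $-\infty$ if $r_N>N$, exceeds $q$ with probability at most $\alpha$.
\end{enumerate}
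\end{corollary}

\begin{proof}
For binary data with $r\ge1$ ones, $\sum_iy_iD_i\sim\Beta(r,n-r+1)$, which gives
(i). For (ii), use the scores $\one\{Y_i>q\}/(1-\tau)$. If $r$ of the first $n$
observations exceed $q$, the same beta law gives
$K_n=\Pp\{\Bin(n,1-\tau)\ge r\}$. This is at most $\alpha$ when $r\ge r_n$.
\end{proof}

\subsection{Bandit experiments}

There are $m$ arms and $T$ rounds. The $n$-th pull of arm $k$ returns
$Y_{k,n}\ge0$. All rewards are independent, and those of arm $k$ have a common
law with finite mean $\mu_k$. Let $N_k$ be the number of pulls of arm $k$.
Monotonicity arguments for $N_k$ of the kind used below go back to
\citet{NTTZ18} and \citet{SRR19}. We state the cases that we need and prove
them.

\begin{proposition}\label{prop:bandit}
Each $N_k$ is stochastically increasing in the rewards of arm $k$ under any of
the following policies. Ties are broken by a fixed order of the arms.
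\begin{enumerate}[label=(\alph*)]
\item \emph{Two arms.} In round $t$, arm~1 is pulled with a probability that is
a function of $t$ and of the two lists of rewards seen so far. This probability
is nondecreasing in each reward of arm~1 and nonincreasing in each reward of
arm~2.
\item \emph{Index policies.} The arm with the largest index is pulled. The index
of an arm is a nondecreasing function of its own past rewards. The function may
depend on $T$, on the arm, on its number of pulls and on external random
variables, but not on the current round.
\item \emph{Proportional policies.} Each arm is pulled with probability
proportional to a positive weight. The weight is a nondecreasing function of the
arm's own past rewards, and the function may depend on the arm and on its number
of pulls.
\item \emph{Elimination in phases.} In each phase, every surviving arm receives
a prescribed number of pulls. A prescribed number of arms, those with the
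largest sample means, then survive.
\item \emph{Two stages.} After a fixed first stage, the remaining rounds are
assigned independently, with probabilities computed from the first stage. The
probability of each arm is nondecreasing in that arm's rewards.
\end{enumerate}
\end{proposition}

\noindent The verification is in Appendix~\ref{app:bandit}.

Case (a) includes Thompson sampling \citep{Thompson33} with beta--Bernoulli or
known-variance normal posteriors, UCB1 \citep{ACF02}, $\varepsilon$-greedy, and
the randomized play-the-winner rule \citep{WD78}. Case (b) includes, for any
number of arms, UCB with bonus $\sqrt{c\log T/n}$ and MOSS \citep{AB09}. Case
(c) includes softmax allocation, and case (d) includes successive halving with
cumulative sample means \citep[cf.][]{KKS13}. Theorem~\ref{thm:bound} and a
union bound give the following.

\begin{corollary}\label{cor:bandit}
Under any policy in Proposition~\ref{prop:bandit}, and for every $T$, each arm
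satisfies $\Pp\{L_\alpha(Y_{k,1},\ldots,Y_{k,N_k})>\mu_k\}\le\alpha$. The bounds
at level $\alpha/m$ hold simultaneously with probability at least $1-\alpha$, so
they remain valid for an arm selected after the experiment.
\end{corollary}

The calculation uses only the rewards of the arm in question. It needs no
assignment probabilities, no lower bound on those probabilities, and no gap
between the means.

\subsection{Comparison with a control}

Vector signals allow the decision to continue to depend on treatment and control
outcomes separately.

\begin{corollary}\label{cor:control}
Let $(Y_i)$ and $(C_i)$ be independent iid sequences in $[0,1]$, and put
$\delta=\E Y_1-\E C_1$. Let $N$ be a finite stopping time for the pairs
$(Y_i,C_i)$ that is nondecreasing in every $Y_i$ and nonincreasing in every
$C_i$. Then
\[
\Pp\bigl\{L_\alpha(1+Y_1-C_1,\ldots,1+Y_N-C_N)-1>\delta\bigr\}\le\alpha .
\]
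The same holds if $N$ also depends on an independent variable $W$ and has these
properties for each value of $W$.
\end{corollary}

\begin{proof}
The case $\delta=-1$ is trivial. Otherwise, condition on $W$ and apply
Theorem~\ref{thm:main} to the signals $(Y_i,-C_i)$ and the scores
$(1+Y_i-C_i)/(1+\delta)$.
\end{proof}

For instance, several treatments may be allocated by a policy from
Proposition~\ref{prop:bandit}, alongside a shared control group of size $T$ that
the policy does not consult. Corollary~\ref{cor:control} then bounds each
treatment effect from below.

\subsection{Branching processes}

Estimators of the offspring mean of a branching process have different limit
laws below, at and above criticality; see \citet{WW90}. One lower bound is valid
in all three regimes.

\begin{corollary}\label{cor:GW}
Consider a Galton--Watson process with $z_0$ ancestors and finite offspring mean
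$\mu$. Let $Y_1,\ldots,Y_N$ be the offspring counts of all individuals in the
first $G$ generations. Then $\Pp\{L_\alpha(Y_1,\ldots,Y_N)>\mu\}\le\alpha$.
\end{corollary}

\begin{proof}
Assign iid offspring counts in breadth-first order. The number $N_g$ of
individuals in the first $g$ generations satisfies $N_1=z_0$ and
$N_{g+1}=z_0+\sum_{i\le N_g}Y_i$. By induction, $N_g\le N_{g+1}$, and each $N_g$
is an increasing stopping time. Apply Theorem~\ref{thm:bound} with $N=N_G$.
\end{proof}

\section{Asymptotic efficiency and the price of adaptivity}\label{sec:asymptotics}

In this section $Y_1,Y_2,\ldots$ are iid on $[0,1]$ with mean $\mu$ and variance
$\sigma^2>0$. Let $\bar Y_n$ and $\widehat\sigma_n^2$ be the mean and variance
of the empirical law of the first $n$ observations, and put $z_q=\Phi^{-1}(q)$.

\subsection{Gaussian efficiency of the lower bound}

\citet[Theorem~5.1]{MRSWW26} proved that, for each fixed $\alpha\in(0,1)$,
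\begin{equation}\label{eq:expansion}
R_n:=\sqrt n\,\bigl\{L_\alpha(Y_1,\ldots,Y_n)-\bar Y_n\bigr\}
+z_{1-\alpha}\widehat\sigma_n\longrightarrow0\quad\text{almost surely}.
\end{equation}
Because the convergence is almost sure, it carries over to random sample sizes.

\begin{theorem}\label{thm:efficiency}
Let $N=N_T$ be finite, stochastically increasing sample sizes with
$N_T\to\infty$ in probability. Then
\begin{equation}\label{eq:wald}
L_\alpha(Y_1,\ldots,Y_N)
=\bar Y_N-z_{1-\alpha}\frac{\widehat\sigma_N}{\sqrt N}+o_{\Pp}(N^{-1/2}).
\end{equation}
Moreover, for every real $z$,
\begin{equation}\label{eq:student}
\limsup_{T\to\infty}\Pp\bigl\{\sqrt N(\bar Y_N-\mu)>z\widehat\sigma_N\bigr\}\le1-\Phi(z).
\end{equation}
\end{theorem}

\begin{proof}
For $\varepsilon>0$ and $n_0\ge1$,
\[
\Pp\{|R_N|>\varepsilon\}\le\Pp\{N<n_0\}+\Pp\Big\{\sup_{n\ge n_0}|R_n|>\varepsilon\Big\}.
\]
Letting $T\to\infty$ and then $n_0\to\infty$ proves \eqref{eq:wald}. In the same
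way, $\widehat\sigma_N\to\sigma$ in probability.

Choose $\alpha\in(1-\Phi(z),1)$, so that $z_{1-\alpha}<z$. On the event in
\eqref{eq:student},
\[
\sqrt N\,\bigl\{L_\alpha(Y_1,\ldots,Y_N)-\mu\bigr\}>(z-z_{1-\alpha})\widehat\sigma_N+R_N .
\]
The right side is positive with probability tending to one. By
Theorem~\ref{thm:bound}, the upper limit in \eqref{eq:student} is at most
$\alpha$. Now let $\alpha\downarrow1-\Phi(z)$.
\end{proof}

No concentration of $N$ is assumed, and the laws of the other arms may change
with $T$. The theorem therefore applies to two-armed Thompson sampling with
equal or nearly equal means, provided that the arm's count diverges. Whatever
limit law the studentized mean may have there, it is stochastically no larger
than the standard normal.

\subsection{Upper bounds must pay the iterated logarithm}

Unadjusted upper bounds can fail under very simple increasing rules. For
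Bernoulli data, stop after the first observation if it is zero, and otherwise
continue to a large fixed size. When $\mu$ is slightly above $1-\alpha$, the
Clopper--Pearson upper limit misses $\mu$ with probability close to
$2\alpha-\alpha^2$.

No choice of statistic avoids this while keeping the Wald width. The argument is
the usual one for sequential procedures \citep[cf.][]{Farrell64}; the point is
that the stopping time it uses is increasing. Put
$a_n=\sigma\sqrt{2\log\log n/n}$ for $n\ge3$.

\begin{proposition}\label{prop:LIL}
Let $U_n$ be a Borel function of $Y_1,\ldots,Y_n$. Suppose that
$\Pp\{U_N<\mu\}\le\alpha$ for every bounded increasing stopping time $N\ge1$.
Then
\[
\Pp\Big\{\limsup_{n\to\infty}\frac{U_n-\bar Y_n}{a_n}\ge1\Big\}\ge1-\alpha .
\]
\end{proposition}

\begin{proof}
Otherwise there are $c\in(0,1)$ and $n_0\ge3$ such that the event
$B=\{U_n\le\bar Y_n+ca_n\text{ for all }n\ge n_0\}$ has probability greater than
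$\alpha$. The stopping time $M=\inf\{n\ge n_0:\bar Y_n<\mu-ca_n\}$ is
increasing, and it is almost surely finite by the law of the iterated logarithm.
For large $T$ we have $\Pp(B\cap\{M\le T\})>\alpha$. On this event
$U_{\min(M,T)}<\mu$, which is a contradiction.
\end{proof}

By reflection, a lower bound that is valid under \emph{all} stopping times pays
the same price. In particular, no confidence sequence has the almost sure
expansion \eqref{eq:expansion}.

\section{Discussion}\label{sec:discussion}

Gaffke's statistic remains a p-value under precisely the increasing sampling
rules. For such rules, one formula gives a finite-sample, distribution-free
lower bound with the Gaussian constant. The analyst needs to know only the
direction of the adaptivity.

The guarantee is one-sided, and Proposition~\ref{prop:LIL} shows that this
cannot be improved over the whole class. It is also unconditional. Given that an
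experiment continued for a long time, its early observations tend to be large,
and we claim no coverage conditionally on $N$. Stopping early because the
results look good is not an increasing rule, and it still calls for a sequential
method. A lower bound for the difference between two competing bandit arms
involves an upper bound for one of them, so it is not covered either.

Two questions remain. First, we have not verified Definition~\ref{def:stoch} for
fully sequential Thompson sampling, or for UCB with a round-dependent bonus,
when there are three or more arms. In those policies, the rewards of one arm can
change the order in which the others are pulled. Second,
Theorem~\ref{thm:converse} uses the full independent null. Under the smaller iid
null, further rules may be valid, and we do not have a description of them.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

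We begin with a two-point decomposition and two facts about exponential sums.
We then prove the theorem for finitely many two-point variables, and finally
remove that restriction.

\paragraph{Two-point decomposition.}
For scalar signals, the next lemma is the standard decomposition used by
\citet{VT26} and \citet[Lemma~A.1]{MRSWW26}. For vector signals we need the two
support points to be comparable.

\begin{lemma}\label{lem:mixture}
Let $P$ be a product law on $\calX$, and let $\psi\ge0$ be Borel and
nondecreasing with $\int\psi\,\dd P=1$. Then $P$ is a mixture of laws of two
kinds: point masses at points where $\psi=1$, and laws on two points $u\le u'$,
with $\psi(u)<1<\psi(u')$, under which $\psi$ has mean one.
\end{lemma}

\begin{proof}
The measures $\nu_-=(1-\psi)_+P$ and $\nu_+=(\psi-1)_+P$ have the same total
mass. If that mass is zero, there is nothing to prove. Nondecreasing functions
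of independent real variables are nonnegatively correlated \citep{EPW67}. Hence
\[
\int g\,\dd\nu_+-\int g\,\dd\nu_-=\operatorname{Cov}_P(\psi,g)\ge0
\]
for every bounded nondecreasing Borel function $g$. On a Polish space with a
closed partial order, this inequality implies that there is a measure $\Gamma$
on $\{(u,u'):u\le u'\}$ with marginals $\nu_-$ and $\nu_+$
\citep{Strassen65,KKO77}. Therefore
\[
P=P|_{\{\psi=1\}}+\int\Big(\frac{\delta_u}{1-\psi(u)}
+\frac{\delta_{u'}}{\psi(u')-1}\Big)\,\Gamma(\dd u,\dd u').
\]
The function $\psi-1$ has integral zero under each measure in parentheses.
Normalizing these measures gives the mixture.
\end{proof}

\paragraph{Exponential sums.}
For a finite real vector $\bv$, put
\[
Z_\bv=\sum_jv_jE_j,\qquad F(\bv)=\Pp\{Z_\bv\le0\}.
\]
We write $(\bv,a)$ for $\bv$ with the entry $a$ appended, and we identify
vectors that differ by a permutation. The function $F$ is nonincreasing in each
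entry and is unchanged by appending a zero. By \eqref{eq:K},
\begin{equation}\label{eq:KF}
K_n(\bx)=F(\bx-\one,-1).
\end{equation}
If $\bv$ has a nonzero entry, then $Z_\bv$ has a bounded log-concave density
$g_\bv$, since convolution preserves log-concavity. If $\bv$ has at least two
nonzero entries, we use the continuous version of this density. The
log-concavity argument in part (ii) below is that of \citet{VT26}.

\begin{lemma}\label{lem:exp}
\begin{enumerate}[label=(\roman*)]
\item Suppose that each of $(\bs,a)$ and $(\bs,b)$ has a nonzero entry, and that
$(\bs,a,b)$ has at least two. Then
\begin{equation}\label{eq:diff}
F(\bs,a)-F(\bs,b)=(b-a)\,g_{(\bs,a,b)}(0).
\end{equation}
\item Suppose that $\br$ has a nonzero entry, $a<0<b$, and $\beta>0$. Then
\begin{equation}\label{eq:LR}
g_{(\br,a)}(0)\,g_{(\br,b,\beta)}(0)\le g_{(\br,b)}(0)\,g_{(\br,a,\beta)}(0).
\end{equation}
\end{enumerate}
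\end{lemma}

\begin{proof}
(i) Let $\chi_\bv(t)=\prod_j(1-\mathrm{i}tv_j)^{-1}$ be the characteristic
function of $Z_\bv$. The function
$x\mapsto\Pp\{Z_{(\bs,a)}\le x\}-\Pp\{Z_{(\bs,b)}\le x\}$ is continuous and
integrable. Its Fourier transform is
\[
\frac{\chi_{(\bs,b)}(t)-\chi_{(\bs,a)}(t)}{\mathrm{i}t}=(b-a)\,\chi_{(\bs,a,b)}(t).
\]
It therefore equals $(b-a)g_{(\bs,a,b)}$ everywhere. Evaluate at zero.

(ii) Let $x\le0$ and $e_1,e_2\ge0$. The numbers $-be_2$ and $x-ae_1$ lie between
$x-be_2$ and $-ae_1$, and the two pairs have the same sum. Log-concavity gives
\[
g_\br(-ae_1)\,g_\br(x-be_2)\le g_\br(-be_2)\,g_\br(x-ae_1).
\]
Integrating over independent unit exponential $e_1,e_2$ yields
\[
g_{(\br,a)}(0)\,g_{(\br,b)}(x)\le g_{(\br,b)}(0)\,g_{(\br,a)}(x).
\]
Now put $x=-\beta E_0$ and take expectations.
\end{proof}

\paragraph{Paths.}
Let $J$ be a finite set. For $i\in J$, fix $0<\gamma_i\le1$ and $\beta_i>0$, and
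put $p_i=\gamma_i/(\gamma_i+\beta_i)$. Consider independent variables $X_i$ that
equal $1+\beta_i$ with probability $p_i$ and $1-\gamma_i$ otherwise. We code
these two values by $1$ and $0$. A \emph{state} on $A\subseteq J$ is an element
$\omega\in\{0,1\}^A$. Its coefficient vector $\by(\omega)$ has one entry for
each $i\in A$, equal to $\beta_i$ if $\omega_i=1$ and to $-\gamma_i$ otherwise.

An \emph{edge} on $A$ is a triple $(\omega,a,b)$, where $\omega$ is a state on
$A$ and
\[
-1\le a<0<b .
\]
It leads from the vector $(\by(\omega),a)$ to the vector $(\by(\omega),b)$, and
its \emph{mass} is
\[
F(\by(\omega),a)-F(\by(\omega),b)\ge0 .
\]
A \emph{path} on $A$ is a nonempty finite sequence of edges
$(\omega^j,a_j,b_j)$, $j=1,\ldots,\ell$, in which
$\omega^1\le\cdots\le\omega^\ell$ and each edge starts where the preceding one
ends. We denote the successive vectors by $\bv_0,\ldots,\bv_\ell$. For a path
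$\mathcal P$ and a function $\phi$ on $\{0,1\}^A$, put
\[
\mathcal P[\phi]=\sum_{j=1}^\ell\{F(\bv_{j-1})-F(\bv_j)\}\,\phi(\omega^j).
\]
The next lemma says that a path can absorb any new variable with no error.

\begin{lemma}[Exact insertion]\label{lem:insert}
Let $\mathcal P$ be a path on $A$, and let $i\in J\setminus A$. There is a
random path $\mathcal P'$ on $A\cup\{i\}$, with initial vector $\bv_0'$, such
that:
\begin{enumerate}[label=(\roman*)]
\item the first state of $\mathcal P'$ extends $\omega^1$, and
$\E F(\bv_0')=F(\bv_0)$;
\item for every function $\phi$ on $\{0,1\}^{A\cup\{i\}}$,
\[
\E\,\mathcal P'[\phi]=\mathcal P\bigl[(1-p_i)\phi(\cdot,0)+p_i\phi(\cdot,1)\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma,\beta,p$ for $\gamma_i,\beta_i,p_i$. For a vector $\bv$ with a
nonzero entry, define
\begin{equation}\label{eq:theta}
\theta(\bv)=\frac{F(\bv,-\gamma)-F(\bv)}{F(\bv,-\gamma)-F(\bv,\beta)}
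=p\,\frac{g_{(\bv,-\gamma)}(0)}{g_{(\bv,-\gamma,\beta)}(0)} .
\end{equation}
The first denominator equals $\Pp\{-\beta E<Z_\bv\le\gamma E\}$ for an
independent unit exponential $E$, so it is positive. The second expression
follows from \eqref{eq:diff}. Monotonicity of $F$ gives
$\theta(\bv)\in[0,1]$, and by definition
\begin{equation}\label{eq:mart}
F(\bv)=\{1-\theta(\bv)\}F(\bv,-\gamma)+\theta(\bv)F(\bv,\beta).
\end{equation}
If $a<0<b$, then \eqref{eq:LR} with $\br=(\bs,-\gamma)$ gives
$\theta(\bs,a)\le\theta(\bs,b)$. Hence
$\theta(\bv_0)\le\cdots\le\theta(\bv_\ell)$.

\emph{Construction.}
Let $U$ be uniform on $(0,1)$. Put $\bv_j'=(\bv_j,\beta)$ if
$U\le\theta(\bv_j)$, and $\bv_j'=(\bv_j,-\gamma)$ otherwise. Replace the $j$-th
edge $(\omega,a,b)$ by
\[
\begin{array}{ll}
((\omega,1),a,b)&\text{if }U\le\theta(\bv_{j-1}),\\[1mm]
((\omega,0),a,\beta)\text{ followed by }((\omega,1),-\gamma,b)
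&\text{if }\theta(\bv_{j-1})<U\le\theta(\bv_j),\\[1mm]
((\omega,0),a,b)&\text{if }U>\theta(\bv_j).
\end{array}
\]
In the middle case, the two new edges meet at $(\by(\omega),-\gamma,\beta)$.
They are edges because $-1\le a<0<\beta$ and $-1\le-\gamma<0<b$. In each case
the replacement leads from $\bv_{j-1}'$ to $\bv_j'$. Since $\theta(\bv_j)$ is
nondecreasing, the new coordinate changes at most once, from $0$ to $1$. Thus we
obtain a path, and \eqref{eq:mart} gives (i).

\emph{Masses.}
Fix the $j$-th edge $(\omega,a,b)$. Write $\bs=\by(\omega)$,
$M=F(\bs,\beta,-\gamma)$ and $w=F(\bs,a)-F(\bs,b)$. The expected mass that its
replacement gives to the state $(\omega,1)$ is
\begin{align}
&\theta(\bs,a)\{F(\bs,\beta,a)-F(\bs,\beta,b)\}
+\{\theta(\bs,b)-\theta(\bs,a)\}\{M-F(\bs,\beta,b)\}\notag\\
&\qquad=\theta(\bs,b)\{M-F(\bs,\beta,b)\}-\theta(\bs,a)\{M-F(\bs,\beta,a)\}.
\label{eq:mass}
\end{align}
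For $c\in\{a,b\}$, we apply \eqref{eq:diff}, then \eqref{eq:theta}, then
\eqref{eq:diff} again:
\begin{align*}
\theta(\bs,c)\{M-F(\bs,\beta,c)\}
&=\theta(\bs,c)\,(c+\gamma)\,g_{(\bs,c,-\gamma,\beta)}(0)\\
&=p\,(c+\gamma)\,g_{(\bs,c,-\gamma)}(0)
=p\,\{F(\bs,-\gamma)-F(\bs,c)\}.
\end{align*}
So \eqref{eq:mass} equals $pw$. The total mass of the replacement is
$F(\bv_{j-1}')-F(\bv_j')$, which has expectation $w$ by \eqref{eq:mart}. The
state $(\omega,0)$ therefore receives expected mass $(1-p)w$. Summing over $j$
proves (ii).
\end{proof}

\paragraph{Stopping along a path.}
Let $S$ be an increasing sampling rule on $\{0,1\}^J$, and fix $\alpha\in[0,1]$.
For a state $\omega$ on $A$, let $\phi_A(\omega)$ be the conditional probability
of $\{K(\mathbf X_S)\le\alpha\}$ given that the coordinates in $A$ equal
$\omega$. Let $\underline\omega$ be the extension of $\omega$ by zeros to all of
$J$. We say that $\omega$ is \emph{reached} if $A\subseteq S(\underline\omega)$.
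Since $S$ is increasing, every state on $A$ above a reached state is reached.
Put $h(t)=\min\{t,\alpha\}$, which is concave and nondecreasing.

\begin{lemma}\label{lem:path}
If $\mathcal P$ is a path on $A$ whose first state is reached, then
\[
\mathcal P[\phi_A]\le h(F(\bv_0)).
\]
\end{lemma}

\begin{proof}
We use induction on $|J\setminus A|$ and, for fixed $A$, on the number of edges.
Write $\omega=\omega^1$.

\emph{Case 1: $S(\underline\omega)=A$.}
This is the only possible case when $A=J$. By \eqref{eq:rule}, $S=A$ for every
extension of $\omega$. Hence, by \eqref{eq:KF},
\[
\phi_A(\omega)=\one\{F(\by(\omega),-1)\le\alpha\}.
\]
If there are further edges, they form a shorter path with a reached first state.
By induction, their contribution is at most $h(F(\bv_1))$. This bound also holds
if there are none. Thus
\[
\mathcal P[\phi_A]\le\{F(\bv_0)-F(\bv_1)\}\,\phi_A(\omega)+h(F(\bv_1)).
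\]
If $\phi_A(\omega)=0$, the right side is at most $h(F(\bv_0))$. If
$\phi_A(\omega)=1$, then $a_1\ge-1$ gives
\[
F(\bv_1)\le F(\bv_0)\le F(\by(\omega),-1)\le\alpha ,
\]
and the right side equals $F(\bv_0)=h(F(\bv_0))$.

\emph{Case 2: there is an index $i\in S(\underline\omega)\setminus A$.}
Both extensions of $\omega$ to $A'=A\cup\{i\}$ are reached, because $S$ is
increasing. By independence,
\[
\phi_A=(1-p_i)\,\phi_{A'}(\cdot,0)+p_i\,\phi_{A'}(\cdot,1).
\]
Insert $i$ by Lemma~\ref{lem:insert}. The induction hypothesis applies to every
realization of $\mathcal P'$, so Jensen's inequality gives
\[
\mathcal P[\phi_A]=\E\,\mathcal P'[\phi_{A'}]\le\E\,h(F(\bv_0'))
\le h(\E F(\bv_0'))=h(F(\bv_0)).\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:path} with $A=\varnothing$ to the path that consists of the
single edge $(\varnothing,-1,1)$. The empty state is reached, and the edge has
mass $F(-1)-F(1)=1$. We conclude that
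\begin{equation}\label{eq:twopoint}
\Pp\{K(\mathbf X_S)\le\alpha\}\le\alpha
\end{equation}
for every finite system of independent mean-one two-point variables and every
increasing rule.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\alpha<1$, so that rejection requires $S$ to be finite. Replacing
$\psi_i$ by $\psi_i+1-\E X_i$ leaves $S$ unchanged and cannot increase $K$. We
may therefore assume $\E X_i=1$.

Draw a component from Lemma~\ref{lem:mixture} independently for each unit, and
condition on these components. The signals remain independent. Signal $i$ now
takes the values $u_i\le u_i'$, where $u_i=u_i'$ and $X_i=1$ for a point-mass
component. Fix $n$, and let $J$ be the set of indices in $I\cap[n]$ with
two-point components.

For $\omega\in\{0,1\}^J$, let $u^\omega\in\calX^I$ have coordinate $u_i'$ when
$i\in J$ and $\omega_i=1$, and coordinate $u_i$ otherwise. Define
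\[
S_n(\omega)=S(u^\omega)\cap J .
\]
This map is increasing. If $\omega'$ agrees with $\omega$ on $S_n(\omega)$, then
$u^{\omega'}$ agrees with $u^\omega$ on $S(u^\omega)$, so
$S_n(\omega')=S_n(\omega)$. Hence $S_n$ is an increasing sampling rule, and
\eqref{eq:twopoint} applies to it.

Let $\omega$ code the actual signals in $J$. Then $u^\omega$ agrees with $\xi$
on $I\cap[n]$. On the event $\{S(\xi)\subseteq[n]\}$, condition \eqref{eq:rule}
gives $S_n(\omega)=S(\xi)\cap J$. The other sampled scores equal one and do not
affect $K$. After averaging over the components, we obtain
\[
\Pp\{S\subseteq[n],\ K(\mathbf X_S)\le\alpha\}\le\alpha .
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

\begin{proof}
Any two comparable points of $\calX^I$ are joined by finitely many steps, each
of which raises one real coordinate. Since $S$ is not increasing, there are
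points $u\le u'$ that differ in a single real coordinate, belonging to some unit
$i$, and an index $j\in S(u)\setminus S(u')$. By \eqref{eq:rule}, the unit $i$
belongs to both $S(u)$ and $S(u')$, since otherwise these sets would be equal.
In particular, $j\ne i$.

Put $r=1-\sqrt{1-\alpha}$, and choose independent signals and scores as follows.
\begin{itemize}
\item Let $\xi_i=u_i'$ with probability $\alpha$ and $\xi_i=u_i$ otherwise, and
put $\psi_i(x)=\one\{x\ge u_i'\}/\alpha$.
\item Let $\xi_j=u_j$ with probability $r$. Otherwise, let $\xi_j$ be $u_j$ with
its first coordinate lowered by one. Put $\psi_j(x)=\one\{x\ge u_j\}/r$.
\item For every other unit $k$, let $\xi_k=u_k$ and $\psi_k\equiv1$.
\end{itemize}
Each signal has at most one random coordinate, so this is a null model.

If $\xi_i=u_i'$, then $\xi$ agrees with $u'$ outside $j$, and the sample is
$S(u')$. It contains $i$ but not $j$, so the statistic equals
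$K_1(1/\alpha)=\alpha$. If $\xi_i=u_i$ and $\xi_j=u_j$, the sample is $S(u)$ and
contains both units. The statistic then equals
$K_2(0,1/r)=1-(1-r)^2=\alpha$. These two events are disjoint, and their
probabilities sum to $\alpha+(1-\alpha)r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bandit}}\label{app:bandit}

\begin{proof}
Fix an arm $k$. Let $W$ consist of the reward sequences of the other arms and
the random variables used to implement the policy. For each $W$, the count $N_k$
is a stopping time for the rewards of arm $k$, because changing an unseen reward
does not change the run. The probabilities in Definition~\ref{def:stoch} do not
depend on how the randomization is implemented. It is therefore enough to find
one implementation in which $N_k$ is nondecreasing for each $W$.

We first make a general observation. Suppose that, given $W$, the decision to
pull arm $k$ in round $t$ is a function of $t$ and of the list of its past
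rewards. Suppose also that this function is nondecreasing on lists of any given
length. Compare the runs for two reward sequences $\by\le\by'$. Counts grow by
at most one per round, so the count for $\by'$ can fall behind only in a round
that starts with equal counts. In such a round, a pull under $\by$ forces a pull
under $\by'$. Hence $N_k(\by)\le N_k(\by')$.

(a) Pull arm~1 when an independent uniform variable $U_t$ is at most the
prescribed probability. If arm $k$ has had $n$ pulls before round $t$, the other
arm has had $t-1-n$, and its rewards are determined by $W$. The observation
applies.

(b) Whenever arm $k$ is not pulled, the policy pulls the best of the other arms,
and their indices depend only on their own histories. The pulls of the other
arms therefore form an initial segment of the run with arm $k$ deleted. Their
indices before round $t$ are thus determined by $W$ and $t-1-n$, and the
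observation applies again.

(c) We use the exponential embedding of \citet{AK68}. Let $w_{j,l}$ be the
weight of arm $j$ after $l$ pulls, and let $E_{j,l}$ be independent unit
exponential variables. After $n$ pulls, give arm $j$ the index
\[
-\sum_{l=0}^nE_{j,l}/w_{j,l}.
\]
Its negative is the next ringing time of a clock that runs at the arm's current
weight. By memorylessness, the arm with the largest index is chosen with
probability proportional to its weight. The index is nondecreasing in the arm's
rewards, so (b) applies.

(d) Suppose that arm $k$ enters a phase against the same competitors under
$\by$ and $\by'$, and that it survives under $\by$. Then it also survives under
$\by'$. In both runs, the other survivors are the same number of best
competitors. By induction, arm $k$ takes part in at least as many phases under
$\by'$ as under $\by$.

(e) Assign a second-stage round to arm $k$ when an independent uniform variable
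is at most its assignment probability. The number of such rounds is
nondecreasing in the first-stage rewards of arm $k$.
\end{proof}

\end{document}
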